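\documentclass[a4paper,fleqn]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm,enumerate}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{Example}{Example}
\newtheorem{Remark}{Remark}

\DeclareMathOperator{\rep}{rep}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\rk}{rk}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\z}{\mathbf{z}}
\newcommand{\dd}{\mathbf{d}}

\begin{document}
\title{Automatic sequences based on abstract numeration systems:\\ factor complexity and closure properties}
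\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the abstract numeration systems whose automatic sequences are closed under uniform substitutions or under periodic deletion of letters. For a system of exponential growth, closure under just one such operation, with just one length $t\ge2$, is equivalent to the regularity of addition. It holds if and only if appending a fixed number of zeroes multiplies values by a constant up to a bounded error, and this constant is then a Pisot number. In particular, a Parry system has these closure properties exactly when it ultimately satisfies the recurrence given by the minimal polynomial of a Pisot number. We also determine the systems in which every automatic sequence has sublinear factor complexity. Among the nontrivial Bertrand systems, these are precisely the Parry systems. Finally, a Bertrand-automatic sequence can have complexity $\Theta(n\log n)$, but only if the numeration language is not regular.
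\end{abstract}

\section{Introduction}

An infinite word is automatic when a finite automaton computes its $n$th letter from a representation of $n$. The behavior of such words depends on the numeration system. The usual families of systems are, from the smallest to the largest,
\[
\text{integer bases},\quad \text{Pisot},\quad \text{Parry},\quad \text{regular Bertrand},\quad \text{abstract numeration systems}.
\]
For integer bases, Cobham \cite{Cob} proved that automatic sequences have sublinear factor complexity, meaning $\mathcal O(n)$, and that they are closed under uniform substitutions and periodic deletion.

Massuir, Peltom\"aki, and Rigo \cite{MPR} studied how far along this list these properties survive. They proved that Parry-automatic sequences have sublinear complexity, and they gave a Bertrand-automatic sequence of quadratic complexity. They also showed that both closure properties fail in one particular Parry system, taken from \cite{Fro}, whose base has a conjugate outside the unit disk. This suggested that the Pisot systems mark the limit of good behavior.

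Sufficient conditions for closure are well known. Addition is regular in a positional system whose characteristic polynomial is the minimal polynomial of a Pisot number \cite{BH,FS}. Carton, Couvreur, Delacourt, and Ollinger \cite{CCDO} extended this to abstract systems under a similar hypothesis. The converses that we know concern normalization over arbitrarily large digit sets \cite{BF,FS}, a much stronger requirement than closure. For abstract systems, the question of when multiplication by a constant preserves recognizability goes back to Lecomte and Rigo \cite{LR}; it is the same as the question on uniform substitutions. It was answered for slender languages and for $a_1^*\cdots a_\ell^*$, and there are partial results for other languages \cite{Rigo,CRS}.

In this paper, we settle the closure question for all abstract numeration systems. Our main result, Theorem~\ref{thm:main}, says that in a system of exponential growth either closure property, for a single $t\ge2$, is equivalent to the regularity of addition. It is also equivalent to an estimate
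\[
\rk(w0^p)=\lambda\rk(w)+\mathcal O(1),
\]
where $\rk$ extends the numerical value to all words. This estimate is decidable and forces $\lambda$ to be a Pisot number. It follows that closure fails in every Parry system whose base is not a Pisot number, including Salem bases, and even for some Pisot bases. We also find the exact range of validity of the complexity theorem of \cite{MPR}, and we address the complexities $\Theta(n\log n)$ and $\Theta(n\log\log n)$, for which no Bertrand-automatic examples were known there.

Some cases are left open. For polynomial growth, we decide closure under all $t$ at once, but not under an individual perfect power $t$. Among the systems with a nonregular language, we treat only Bertrand systems, and we do not know if $\Theta(n\log\log n)$ occurs for them.

Section~\ref{sec:basics} fixes the notation and constructs an automatic sequence without short periods, on which the negative results rest. Section~\ref{sec:fac} deals with factor complexity and Section~\ref{sec:closure} with closure properties.

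\section{Basics}\label{sec:basics}
\subsection{Background on Numeration Systems}

An \emph{abstract numeration system} $S$ is given by an infinite regular language $L$ over an ordered alphabet $A=\{0,\dots,b-1\}$. The integer $n\ge0$ is represented by the $(n+1)$th word $\rep(n)$ of $L$ in genealogical order. Adding a new least letter if needed, we assume that no word of $L$ begins with $0$, and we put $K=0^*L$. The \emph{rank} of a word $w\in A^*$ is
\[
\rk(w)=\#\{v\in K \mid |v|=|w|,\ v<w\},
\]
where $<$ is the lexicographic order. Then $\rk(0w)=\rk(w)$ and $\rk(\rep(n))=n$. When convenient, we identify words that differ by leading zeroes, so that $A^*$ is ordered like the base-$b$ expansions. A set $X\subseteq\N$ is \emph{recognizable} if $\rep(X)$ is regular. \emph{Addition is regular} if the triples of words of $K$ of equal length with $\rk(w_1)+\rk(w_2)=\rk(w_3)$ form a regular language over $A^3$.

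For $u\in A^*$ and $k\ge0$, let
\[
N_u(k)=\#(K\cap uA^k),\qquad N(k)=N_\varepsilon(k),\qquad \rk_k(u)=\rk(u0^k)=\sum_{v<u}N_v(k).
\]
The interval of integers $I_k(u)=[\rk_k(u),\rk_k(u)+N_u(k))$ is the \emph{block of level $k$} of $u$. It consists of the ranks of the words of $K\cap uA^k$. The blocks of level $k$, some of which may be empty, partition $\N$ in the order of the words $u$.

A \emph{positional system} is an increasing integer sequence $U$ with $U_0=1$ and bounded ratios $U_{n+1}/U_n$. Here $L$ is the set of greedy representations, $N(k)=U_k$, and $\rk(w)$ equals $\val_U(w)=\sum_iw_iU_i$ for $w=w_{n-1}\cdots w_0\in K$. These notions make sense even if $L$ is not regular. The system is \emph{Bertrand} if $w\in K\Leftrightarrow w0\in K$. The \emph{trivial} one is $U_n=n+1$.

By \cite[Thm.~2]{CCS}, every nontrivial Bertrand system has a base $\beta>1$ such that $U_n\sim c\beta^n$ for some $c>0$ and
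\begin{equation}\label{eq:bertrand}
U_n=d_1U_{n-1}+\dots+d_nU_0+1\qquad(n\ge0),
\end{equation}
where $\dd=d_1d_2\cdots$ is the greedy expansion $d_\beta(1)$ or the quasi-greedy expansion $d^*_\beta(1)$. The language $K$ is accepted by the usual automaton with states $s_0,s_1,\dots$, all final, in which $s_j$ goes to $s_0$ on the letters less than $d_{j+1}$ and to $s_{j+1}$ on $d_{j+1}$. The words of length $k$ accepted from $s_j$ are the words of $K$ not exceeding $d_{j+1}\cdots d_{j+k}$, so there are $1+\val_U(d_{j+1}\cdots d_{j+k})$ of them. There are three cases.
\begin{itemize}
\item If $\dd=d^*_\beta(1)$ is ultimately periodic, then $U$ is a \emph{Parry system}.
\item If $\dd=d_1\cdots d_m0^\omega$ with $d_m\ne0$, then $U$ is \emph{non-canonical}. The states $s_j$ with $j\ge m$ merge into a \emph{sink} with a single loop.
\item If $\dd$ is not ultimately periodic, then $K$ is not regular.
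\end{itemize}

We return to an abstract system $S$. Let $\A$ be a complete accessible automaton for $K$ whose initial state $q_0$ has a loop labeled $0$. Let $D$ be its number of states, $M$ its adjacency matrix, and $\Pi$ the characteristic polynomial of $M$. We write $N_q$ for $N_u$ when $u$ leads to $q$. All the sequences $N_q(k)$ and $\rk_k(u)$ satisfy the recurrence with polynomial $\Pi$.

\emph{Grouping by $p$} replaces $A$ by $A^p$, $K$ by $K\cap(A^p)^*$, and $M$ by $M^p$. It does not affect ranks, recognizable sets, or the regularity of addition. After a suitable grouping, each $N_q(k)$ is ultimately zero or asymptotic to $ck^e\theta^k$ for some $c>0$, $e\in\N$, and $\theta\ge1$ depending on $q$; see \cite[Thm.~V.3]{FlS}. Since $N_u(k)\le N(k+|u|)$, the fastest growth is that of $N(k)$. From now on, $e$ and $\theta$ refer to $N(k)$, and
\[
R_k=k^e\theta^k .
\]
The system is \emph{exponential} if $\theta>1$. Otherwise it is \emph{polynomial} of degree $e\ge1$, and it is \emph{slender} if $e=1$. In all cases $N(k+1)=\mathcal O(N(k))$.

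In an exponential system, we now have $N_q(k)=(c_q+o(1))R_k$ with $c_q\ge0$ and $c_{q_0}>0$. Moreover, $\sum_{a\in A}c_{qa}=\theta c_q$. A state $q$, and any word leading to it, is \emph{heavy} if $c_q>0$ and \emph{light} otherwise. We write $c_u$ for $c_q$ when $u$ leads to $q$. Let $c_-$ and $c_+$ be the least and the greatest positive $c_q$.

\begin{lemma}\label{lem:normal}
After a further grouping by any sufficiently divisible integer, an exponential system satisfies the following conditions.
\begin{enumerate}[\upshape(N1)]
\item The matrices $M$ and $M^2$ have the same kernel and the same zero entries, and no eigenvalue of $M$ is a root of unity other than $1$.
\item Every heavy state leads to a heavy state carrying two loops.
\end{enumerate}
\end{lemma}
\begin{proof}
Condition (N1) holds for all sufficiently divisible powers of any nonnegative matrix. For (N2), consider a terminal strongly connected component of the graph induced on the heavy states. The restriction of $(c_q)$ to it is a positive eigenvector of its adjacency matrix for the eigenvalue $\theta>1$. Hence each of its states lies on two distinct closed paths of length $h$, whenever $h$ is sufficiently divisible. Every heavy state leads to such a component by paths of all large lengths. It remains to group by $h$.
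\end{proof}

We then say that the system is in \emph{normal form}. By (N1), the condition $N_q(k)>0$ does not depend on $k\ge1$. Also, $M$ is invertible on its image, so a linear combination of the $N_q(k)$ that vanishes for all large $k$ vanishes for all $k\ge1$. We set
\[
\rho(u)=\lim_{k\to\infty}\frac{\rk_k(u)}{R_k}=\sum_{v<u}c_v,\qquad J(u)=[\rho(u),\rho(u)+c_u).
\]
The real intervals $J(u)$ with $u$ heavy partition $[0,\infty)$, and for every letter $a$,
\begin{equation}\label{eq:rho}
\rho(ua)=\theta\rho(u)+\sum_{a'<a}c_{ua'}.
\end{equation}

\subsection{Automatic Sequences}

A sequence $\y$ over a finite alphabet is \emph{$S$-automatic} if some deterministic finite automaton with output (DFAO) returns $y_{\rk(w)}$ on every $w\in K$. We assume that its initial state has a loop labeled $0$. The successor relation of an abstract system is regular, so shifts of $S$-automatic sequences are $S$-automatic \cite{LR}. In a slender system, the automatic sequences are exactly the ultimately periodic ones \cite[Thm.~3]{CRS}.

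Given DFAOs for finitely many sequences, the \emph{type} of a word $u$ is the tuple of states to which it leads in $\A$ and in these DFAOs. If $\y$ is one of the sequences, then \emph{the factor $\y[I_k(u)]$ depends only on $k$ and on the type of $u$}.

Let $S$ be exponential and in normal form. Choose a prime $m>\max(b,D+1)$ and a nonzero $g\in\Z/m\Z$ with $\Pi(g)\ne0$. The \emph{test sequence} $\x$ is defined by
\[
x_{\rk(w)}=\sum_iw_ig^i \bmod m\qquad(w=w_{n-1}\cdots w_0\in K).
\]
It is $S$-automatic by Horner's rule. The next result plays the part that bounded repetitions play in Moss\'e's work on primitive substitutions \cite{Mos}, but it needs no primitivity. A word $F$ has \emph{period} $P\ge1$ if $F_i=F_{i+P}$ whenever both letters are defined.

\begin{proposition}\label{pro:test}
For every $\delta>0$, there is $\eta>0$ such that the following holds for all large $k$. If $I$ is an interval of length at least $\delta R_k$ contained in a block of level $k$, then $\x[I]$ has no period $P\le\eta R_k$.
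\end{proposition}
\begin{proof}
Let $w$ lead to a state $q$ with loops $a<a'$, let $j>D$, and put $i_0=j-D-1$. We first show that $\x[I_j(w)]$ has no period $P\le N_q(i_0)$. Suppose that it has one, and extend this factor to a $P$-periodic sequence $(\bar x_n)_{n\in\Z}$.

For $i_0\le i<j$, put $v=wa^{j-1-i}$. The blocks $I_i(va)$ and $I_i(va')$ lie in $I_j(w)$, and both have length $N_q(i)\ge N_q(i_0)\ge P$. The second is the translate of the first by
\[
h_i=\sum_{a\le a''<a'}N_{qa''}(i),
\]
and corresponding letters of $\x$ differ by $(a'-a)g^i$. Thus
\[
\bar x_{n+h_i}=\bar x_n+(a'-a)g^i
\]
for $P$ consecutive integers $n$, and hence for all $n\in\Z$. Writing $\Pi=\sum_l\pi_lX^l$, we have $\sum_l\pi_lh_{i_0+l}=0$. Composing the translations accordingly gives $(a'-a)g^{i_0}\Pi(g)=0$ in $\Z/m\Z$, which is impossible.

Now choose $s$ with $c_+\theta^{-s}<\delta/4$. A block of level $k$ is the union of $b^s$ blocks of level $k-s$. For large $k$, each of these has length at most $\delta R_k/4$, and the light ones have total length less than $\delta R_k/2$. So $I$ contains a whole heavy block of level $k-s$. By (N2), it contains a block $I_j(w)$ as above with $q$ heavy and $j\ge k-s-D$. Every period of $\x[I]$ therefore exceeds $N_q(k-s-2D-1)$, and we may take $\eta=c_-\theta^{-s-2D-1}/2$.
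\end{proof}

\section{Factor Complexity}\label{sec:fac}

We write $p_\y(n)$ for the number of factors of length $n$ of $\y$.

\begin{definition}
A system is \emph{evenly spread} if there is $C$ such that, for every $k$, every interval of $N(k)$ integers meets at most $C$ blocks of level $k$.
\end{definition}

A Parry system is evenly spread because its nonempty blocks of level $k$ have length $\Theta(\beta^k)$. So the next result contains the complexity theorem of \cite{MPR}.

\begin{theorem}\label{thm:complexity}
Let $S$ be an exponential abstract numeration system. If $S$ is evenly spread, then every $S$-automatic sequence has sublinear factor complexity. Otherwise, the test sequence satisfies $p_\x(n)/n\to\infty$.
\end{theorem}

The lower bound comes from a counting lemma.

\begin{lemma}\label{lem:count}
Let $0<\eta\le1$, and let $F$ and $F'$ be words of length at most $\ell$ with no period $P\le\eta\ell$. Suppose that $FG_1F',\dots,FG_HF'$ occur in $\y$ at positions at least $\eta\ell$, where the lengths $|G_i|\le\ell$ are distinct. Then $p_\y(n)\ge\eta^2H\ell/2$ for all $n\ge4\ell$.
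\end{lemma}
\begin{proof}
Keep at least $\eta H/2$ of the words $G_i$ whose lengths differ by at most $\eta\ell$. For each of them and each integer $j\in[0,\eta\ell]$, take the factor of length $n$ that starts $j$ letters before the occurrence of $FG_iF'$. Suppose that $(i,j)$ and $(i',j')$ give the same factor. Then $j=j'$, since otherwise $|j-j'|$ is a period of $F$. In the same way, $F'$ forces $|G_i|=|G_{i'}|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:complexity}]
Let $S$ be evenly spread. Given $n$, take the least $k$ with $N(k)\ge n$. The blocks of level $k$ have length at most $N(k+D)=\mathcal O(n)$. A factor of length $n$ is determined by the types of the at most $C$ blocks that it meets and by its starting point in the first one. This leaves $\mathcal O(n)$ possibilities.

Suppose that $S$ is not evenly spread. Blocks of level $k$ are unions of blocks of level $p\lfloor k/p\rfloor$, and $N(k)=\mathcal O(N(p\lfloor k/p\rfloor))$. So grouping does not make $S$ evenly spread, and we may assume normal form. An interval of length $N(k)$ meets boundedly many heavy blocks of level $k$. Hence the number of light words $w$ with $N_w(1)>0$ lying between two consecutive heavy words is unbounded.

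Count these light words according to the states that they reach. By Dickson's lemma, there are pairs $(u_i,v_i)_{i\ge1}$ of consecutive heavy words whose count vectors increase strictly in the componentwise order. We may assume that $u_i\ne\varepsilon$ and that the types of $u_i$ and $v_i$ do not depend on $i$. Then $F=\x[I_k(u_i)]$ and $F'=\x[I_k(v_i)]$ do not depend on $i$. The words $G_i$ separating these blocks have distinct lengths, each of which is $o(R_k)$.

Fix $H$. By Proposition~\ref{pro:test}, Lemma~\ref{lem:count} applies for all large $k$, with $\ell=2c_+R_k$ and with $\eta$ independent of $H$. As $R_{k+1}/R_k\to\theta$, we get $\liminf p_\x(n)/n\ge\eta^2H/(8\theta)$. Since $H$ is arbitrary, the result follows.
\end{proof}

\begin{Remark}\label{rem:poly}
Let $S$ be polynomial of degree $e\ge2$. After grouping, $N(k)$ is ultimately a polynomial of degree $e$. The set $X=\{N(k)\mid k\ge0\}$ is recognizable since, up to a finite set, it is represented by the least words of each length in $L$. Its gaps ultimately increase, and the ratio of consecutive gaps tends to $1$. So the number of gaps in $[\ell/2,\ell]$ tends to infinity with $\ell$. Lemma~\ref{lem:count} with $F=F'=0^{\lfloor\ell/8\rfloor}10^{\lfloor\ell/8\rfloor}$ shows that the characteristic sequence of $X$ has superlinear complexity. Among polynomial systems, only the slender ones therefore have all their automatic sequences of sublinear complexity.
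\end{Remark}

For Bertrand systems we can say more, and regularity need not be assumed.

\begin{theorem}\label{thm:bertrand_complexity}
Let $U$ be a nontrivial Bertrand system.
\begin{enumerate}[\upshape(i)]
\item All $U$-automatic sequences have sublinear complexity if and only if $U$ is a Parry system.
\item If $K$ is regular, then every $U$-automatic sequence has complexity $\mathcal O(n)$ or $\Theta(n^2)$.
\item If $\dd=3\mathbf s$ with $\mathbf s$ a Sturmian word over $\{1,2\}$, then the sum of digits modulo $4$ has complexity $\Theta(n\log n)$.
\end{enumerate}
\end{theorem}

Systems as in (iii) exist: the word $3\mathbf s$ exceeds all its proper shifts, so it equals $d_\beta(1)$ for some $\beta$ \cite{Par}.

\begin{proof}
(i) The Parry case was treated above. Let $\dd=d_1\cdots d_m0^\omega$ with $d_m\neq0$, and put $v=d_1\cdots d_{m-1}(d_m-1)$. The $j$ greatest words of length $mj$ in $K$ are the words $v^id_1\cdots d_m0^{m(j-1-i)}$ with $0\le i<j$. They lead to the sink, so their blocks are $j$ consecutive singletons at every level. Thus $U$ is not evenly spread, and Theorem~\ref{thm:complexity} applies.

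Suppose now that $\dd$ is not ultimately periodic. Let $y_n$ be the sum of the digits of $n$ modulo some $h>d_1$, and let $W_k=y_0\cdots y_{U_k-1}$. Fix $\eta\in(0,1]$ such that $\eta U_k\le U_{i+1}-U_i$ for $i\in\{k-2,k-1\}$ and all large $k$. We claim that, for such $k$, the word $W_k$ has no period $P\le\eta U_k$ if $d_{k-1}\ne0$. Indeed, $y_{n+U_i}=y_n+1$ for $0\le n<P$ and both values of $i$. The periodic extension of $W_k$ would then satisfy this identity for all $n\in\Z$. Taking $n=-1$ gives $y_{U_{k-1}-1}=y_{U_{k-2}-1}$. Since $\rep(U_i-1)=d_1\cdots d_i$, this forces $d_{k-1}=0$.

For large $j$ with $d_j\ne0$, the words $d_1\cdots d_{j-1}(d_j-1)$, $d_1\cdots d_j$, and $10^j$ are consecutive in $K$. The first and the third lead to $s_0$, so their blocks of level $k$ carry $W_k$ up to additive constants. The middle block has length $1+\val_U(d_{j+1}\cdots d_{j+k})\le U_k$. Let $H_k$ be the number of distinct words $d_{j+1}\cdots d_{j+k}$ arising in this way. The shifts of $\dd$ are distinct, so $H_k\to\infty$. After fixing the two constants, Lemma~\ref{lem:count} gives
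\begin{equation}\label{eq:lower}
p_\y(4U_k)\ge\frac{\eta^2H_kU_k}{2h^2}
\end{equation}
for all large $k$ with $d_{k-1}\ne0$. There are infinitely many such $k$, so $p_\y$ is not sublinear.

(iii) Here all $d_j$ are nonzero and $H_k=k+1$, so \eqref{eq:lower} gives the lower bound. The nonempty blocks of level $k$ have at most $k+2$ different lengths, all greater than $U_{k-1}$. Each carries a prefix of $W_k$ up to an additive constant. A factor of length $U_{k-1}$ meets at most two of them. It is determined by two constants, the length of the first block, and its starting point in that block. Hence $p_\y(U_{k-1})=\mathcal O(kU_k)$.

(ii) We may assume that $U$ is non-canonical. As in \cite[Sect.~3]{MPR}, an automatic sequence $\y$ is a coding $\tau(\z)$ of a fixed point $\z$ of the substitution $\sigma$ that maps the type of $u\in K$ to the list of the types of the words $ua\in K$. The letters lying over the sink are light, and each is mapped to a single light letter. The other letters are heavy, and their images begin with a heavy letter. Replacing $\sigma$ by a power, we may assume the following:
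\begin{itemize}
\item $\sigma^2=\sigma$ on light letters;
\item for heavy $q$, the word $\sigma(q)$ has at least two heavy letters, and $|\sigma^k(q)|=\Theta(\theta^k)$ with $\theta>1$;
\item the maps sending a heavy $q$ to the first and to the last heavy letter of $\sigma(q)$ are idempotent.
\end{itemize}
A \emph{junction} is an occurrence in $\z$ of a word $qwq'$, where $q$ and $q'$ are heavy and $w$ is a possibly empty word of light letters. Its \emph{child} is the junction connecting $\sigma(q)$ to $\sigma(q')$ in its image. A junction is either the child of an earlier one or lies in the image of a letter. In the latter case, we call it a \emph{root}. Every junction thus descends from a root, and the roots spell finitely many words.

Fix a root $qwq'$. Write $\sigma(q)=\cdots\bar qw_0$ and $\sigma(\bar q)=\cdots\bar qw_1$ with $\bar q$ heavy and $w_0,w_1$ light, and let $\bar q'$ be the first letter of $\sigma(q')$. For $j\ge2$, the $j$th descendant of the root is
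\[
\bar q\,w_1\,\sigma(w_1)^{j-2}\,\sigma(w_0w)\,\bar q'.
\]
The words $\sigma^j(\bar q)$, stripped of their final light letters, are suffixes of one another, and the words $\sigma^j(\bar q')$ are prefixes of one another. Put $v=\tau(\sigma(w_1))$. There are then a left-infinite word $Y$, a right-infinite word $Y'$, and $c>0$, depending only on the word $qwq'$, with the following property. Around the $j$th descendant, $\y$ agrees with $Yv^{j-2}Y'$ for at least $c\theta^j$ letters on each side of $v^{j-2}$.

Suppose that some root has $v\ne\varepsilon$, $Y\ne\cdots vvv$, and $Y'\ne vvv\cdots$. For large $j$, the maximal factor of period $|v|$ around $v^{j-2}$ has length $j|v|+c'$ with $c'$ constant. For large $n$, choose $j$ such that this length lies in $[n/3,n/2]$, and take a factor of length $n$ in which this periodic stretch starts at a position $i\in[1,n/6]$. The stretch covers the positions in $[n/6,n/3)$, so the factor determines $i$ and $j$. Hence $p_\y(n)=\Omega(n^2)$. The bound $\mathcal O(n^2)$ holds for all codings of fixed points \cite{ELR}.

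Otherwise, for each root, the words $Yv^{j-2}Y'$ are all the same up to a shift. Their factors of length $n$ that lie within distance $n+\mathcal O(1)$ of $v^{j-2}$ are either factors of $vvv\cdots$ or lie within distance $\mathcal O(n)$ of one fixed position. So there are $\mathcal O(n)$ of them in total. Choose $k$ with $\theta^k=\Theta(n)$ and $\theta^k/n$ large enough. A factor of length $n$ of $\y=\tau(\sigma^k(\z))$ either lies in $\tau(\sigma^k(q))$ for a heavy $q$, or meets the $j$th descendant of a root for some $j\ge k$. Both cases give $\mathcal O(n)$ factors.
\end{proof}

\section{Closure Properties}\label{sec:closure}

Let $t\ge2$. A substitution is \emph{$t$-uniform} if all images of letters have length $t$. By \emph{$t$-deletion} we mean the map $\y\mapsto(y_{tn})_{n\ge0}$. Since translations preserve recognizability, closure under $t$-uniform substitutions amounts to $tX$ being recognizable whenever $X$ is.

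\begin{definition}
A \emph{dilation} of $S$ is a pair $(p,\lambda)$, with $p\ge1$ an integer and $\lambda>1$ a real number, such that $\rk(w0^p)-\lambda\rk(w)$ is bounded for $w\in A^*$.
\end{definition}

\begin{theorem}\label{thm:main}
For an exponential abstract numeration system $S$, the following are equivalent.
\begin{enumerate}[\upshape(a)]
\item For some $t\ge2$, the $S$-automatic sequences are closed under $t$-uniform substitutions.
\item For some $t\ge2$, the $S$-automatic sequences are closed under $t$-deletion.
\item Both closure properties hold for all $t\ge2$.
\item Addition is regular in $S$.
\item The system $S$ has a dilation $(p,\lambda)$.
\end{enumerate}
In this case, $\lambda$ is a Pisot number.
\end{theorem}

If $(p,\lambda)$ is a dilation, then so is $(hp,\lambda^h)$ for every $h\ge1$. All five conditions are therefore invariant under grouping, and we work in normal form. We need two lemmas comparing $\rk$ with $\rho$.

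\begin{lemma}\label{lem:ratio}
For words $w$ without leading zeroes, $\rk(w)\sim|w|^e\rho(w)$ as $|w|\to\infty$.
\end{lemma}
\begin{proof}
Fix $s\ge1$, and write $w=uv$ with $|u|=s$ and $|v|=k$. Then
\[
\rk_k(u)\le\rk(w)\le\rk_k(u)+N_u(k),\qquad \theta^k\rho(u)\le\rho(w)\le\theta^k(\rho(u)+c_u).
\]
Moreover, $\rho(u)\ge\rho(10^{s-1})=\theta^{s-1}c_{q_0}$. So the limit points of $\rk(w)/(|w|^e\rho(w))$ lie between $\kappa^{-1}$ and $\kappa$, where $\kappa=1+c_+\theta^{1-s}/c_{q_0}$. Now let $s$ tend to infinity.
\end{proof}

\begin{lemma}\label{lem:dilation}
The system $S$ has a dilation if and only if $e=0$ and $\rk-\rho$ is bounded on $A^*$.
\end{lemma}
\begin{proof}
If $\rk-\rho$ is bounded, then $(1,\theta)$ is a dilation by \eqref{eq:rho}. Conversely, let $(p,\lambda)$ be a dilation. By telescoping, $\lambda^{-k}\rk_{pk}(u)$ converges to a limit at bounded distance from $\rk(u)$. This limit is positive when $\rk(u)$ is large. Comparing with $\rk_{pk}(u)=(\rho(u)+o(1))R_{pk}$ shows that $e=0$, that $\lambda=\theta^p$, and that the limit is $\rho(u)$.
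\end{proof}

The key step is the following. Closure only concerns one sequence at a time, but it forces multiplication by $t$ to have finitely many carries. Call a pair $(u,u')$ of heavy words \emph{linked} if $tJ(u)\cap J(u')$ has length at least $c_-$. The interval $tJ(u)$ has length at least $2c_-$, and it either contains some nonempty $J(u')$ or is covered by two of them. So every heavy $u$ belongs to a linked pair $(u,u')$.

\begin{proposition}\label{pro:carries}
Suppose that {\upshape(a)} or {\upshape(b)} holds for $t$. As $(u,u')$ runs over the linked pairs, there are only finitely many sequences
\[
\Delta_k(u,u')=\rk_k(u')-t\rk_k(u),\qquad k\ge1.
\]
\end{proposition}
\begin{proof}
Let $\x$ be the test sequence. In case (a), let $z_n=x_{\lfloor n/t\rfloor}$. This sequence is automatic, and we take types with respect to $\x$ and $\z$. In case (b), let $\z=\x$, and take types with respect to $\x$ and $((x_{tn},\dots,x_{tn+t-1}))_{n\ge0}$. The latter sequence is automatic, being the $t$-deletion of $((x_n,\dots,x_{n+t-1}))_{n\ge0}$. For $I=[i,j)$, write $tI=[ti,tj)$. In both cases, the words $\z[tI_k(u)]$ and $\z[I_k(u)]$ depend only on $k$ and on the type of $u$.

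Let $\eta\le c_-/4$ be given by Proposition~\ref{pro:test} for $\delta=c_-/(4t)$. The \emph{offset} $\rho(u')-t\rho(u)$ of a linked pair lies in $[-c_+,tc_+]$. It therefore suffices to prove that two linked pairs $(u,u')$ and $(v,v')$ give the same sequence if they have the same types and their offsets differ by less than $\eta$.

Take $k$ large, and put $\Delta=\Delta_k(u,u')$ and $\Delta'=\Delta_k(v,v')$. Then $P=|\Delta'-\Delta|\le\eta R_k$. Let
\[
F=\z[tI_k(u)]=\z[tI_k(v)],\qquad G=\z[I_k(u')]=\z[I_k(v')],
\]
both indexed from $0$. Let $E$ be the interval of those $i$ for which $F_i$, $G_{i-\Delta}$, and $G_{i-\Delta'}$ are all defined. Since the pairs are linked, $E$ has length at least $(c_--\eta-o(1))R_k\ge c_-R_k/2$. For $i\in E$, we have $F_i=G_{i-\Delta}=G_{i-\Delta'}$. If $i$ and $i+\Delta'-\Delta$ both lie in $E$, then
\[
F_{i+\Delta'-\Delta}=G_{i-\Delta}=F_i.
\]
So if $P\ne0$, then $F[E]$ has period $P$.

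In case (b), $F[E]$ is a factor of $\x[I_k(u')]$, which contradicts Proposition~\ref{pro:test}. In case (a), $F[E]$ also has period $tP$. Its letters at positions divisible by $t$ then form a factor of $\x[I_k(u)]$ of length at least $\delta R_k$ and of period $P$, which is again a contradiction. Thus $\Delta_k(u,u')=\Delta_k(v,v')$ for all large $k$, and hence for all $k\ge1$ by (N1).
\end{proof}

We can now prove the equivalences. The assertion on $\lambda$ is Proposition~\ref{pro:pisot} below.

\begin{proof}[Proof of the equivalences in Theorem~\ref{thm:main}]
Suppose that (a) or (b) holds. By Proposition~\ref{pro:carries}, there is $C$ such that every heavy $u$ admits a heavy $u'$ with
\[
|\rho(u')-t\rho(u)|\le C,\qquad |\rk_1(u')-t\rk_1(u)|\le C.
\]
Start from a heavy $u$ with $\rho(u)>C$ and iterate, obtaining $u=u_0,u_1,u_2,\dots$. By telescoping, the limits
\[
\alpha=\lim_{j\to\infty}t^{-j}\rho(u_j),\qquad \alpha'=\lim_{j\to\infty}t^{-j}\rk_1(u_j)
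\]
exist and satisfy $|\alpha-\rho(u)|\le C$ and $|\alpha'-\rk_1(u)|\le C$. In particular, $\alpha>0$. So $\rho(u_j)\to\infty$, and $\rk(u_j0)/\rho(u_j0)$ tends to the finite limit $\alpha'/(\theta\alpha)$. Lemma~\ref{lem:ratio} now shows that $e=0$ and $\alpha'=\theta\alpha$. Consequently,
\[
|\rk_1(u)-\theta\rho(u)|\le(1+\theta)C .
\]
Only finitely many heavy words have $\rho(u)\le C$, so $\rk_1-\theta\rho$ is bounded on the heavy words. The maps $\rk_1$ and $\rho$ are nondecreasing, and $\rho$ increases by at most $c_+$ from one heavy word to the next. Hence $\rk_1-\theta\rho$ is bounded on $A^*$. Finally, $\rk(ua)=\rk_1(u)+\mathcal O(1)$ and $\rho(ua)=\theta\rho(u)+\mathcal O(1)$ for each letter $a$. So $\rk-\rho$ is bounded, and (e) follows from Lemma~\ref{lem:dilation}.

For (e)$\Rightarrow$(d), we follow the method of \cite{BH,CCDO}. By Lemma~\ref{lem:dilation} applied to the words $u0^k$, there is $C$ with
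\begin{equation}\label{eq:approx}
|\rk_k(u)-\theta^k\rho(u)|\le C\qquad(u\in A^*,\ k\ge0).
\end{equation}
Let $u_1,u_2,u_3$ have equal length, and put $\Gamma_k=\rk_k(u_1)+\rk_k(u_2)-\rk_k(u_3)$. For $|v|=k$, the number $\rk(uv)-\rk_k(u)$ depends only on $v$ and on the state reached by $u$, and it is $\mathcal O(\theta^k)$. So the left quotient of the language of addition by $(u_1,u_2,u_3)$ is determined by three states and by the sequence $(\Gamma_k)_{k\ge0}$.

If this quotient contains a word of length $k$, then $\Gamma_k=\mathcal O(\theta^k)$. By \eqref{eq:approx}, the number $\rho(u_1)+\rho(u_2)-\rho(u_3)$ is then bounded by a constant depending only on $S$. By \eqref{eq:approx} again, so are the integers $\Gamma_0,\dots,\Gamma_{D-1}$. These determine the whole sequence through the recurrence $\Pi$. There are thus finitely many quotients, which proves (d).

If (d) holds, then every set that is first-order definable from addition and recognizable sets is recognizable. This gives (c), which trivially implies (a) and (b).
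\end{proof}

Conjugates on the unit circle are excluded below by an argument in the spirit of \cite{BF}.

\begin{proposition}\label{pro:pisot}
If $(p,\lambda)$ is a dilation of a system, then $\lambda$ is a Pisot number.
\end{proposition}
\begin{proof}
Group by $p$, so that $p=1$. Consider also a normal form obtained by a further grouping by $h$, for which $\theta=\lambda^h$. As in Lemma~\ref{lem:dilation}, we have $\rho(u)=\lim\lambda^{-k}\rk_k(u)$ and $|\rk_k(u)-\lambda^k\rho(u)|\le C$ for all $u$ and $k$.

The series $f_u(z)=\sum_k\rk_k(u)z^k$ belongs to $\Q(z)$, and its denominator divides $\det(1-zM)$. For $|z|<1$, we have
\begin{equation}\label{eq:series}
\left|f_u(z)-\frac{\rho(u)}{1-\lambda z}\right|\le\frac{C}{1-|z|}.
\end{equation}
So $\lambda$ is an eigenvalue of $M$, hence an algebraic integer, and $\rho(u)\in\Q(\lambda)$ for all $u$. Let $\gamma\ne\lambda$ be a conjugate of $\lambda$, and let $\iota$ be the embedding of $\Q(\lambda)$ sending $\lambda$ to $\gamma$. Then $f_u(z)-\iota(\rho(u))/(1-\gamma z)$ has no pole at $1/\gamma$. If $|\gamma|>1$, this contradicts \eqref{eq:series} for any $u$ with $\rho(u)\ne0$.

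Suppose that $|\gamma|=1$. Letting $z$ tend radially to $1/\gamma$ in \eqref{eq:series} gives $|\iota(\rho(u))|\le C$ for all $u$. In the normal form, let $u$ lead to a heavy state with loops $a<a'$, and put $\kappa=\rho(ua')-\rho(ua)>0$. For $E\subseteq\{0,\dots,n-1\}$, let $v_E$ be the word of length $n$ with $a'$ at the positions in $E$, counted from the right, and $a$ elsewhere. By \eqref{eq:rho},
\[
\rho(uv_E)-\rho(ua^n)=\kappa\sum_{i\in E}\lambda^{hi}.
\]
Applying $\iota$, we find that $\sum_{i\in E}\gamma^{hi}$ is bounded over all finite sets $E$. This is false, since some quadrant contains $\gamma^{hi}$ for infinitely many $i$.
\end{proof}

The existence of a dilation can be read off the automaton.

\begin{proposition}
An exponential system in normal form has a dilation if and only if the following conditions hold.
\begin{enumerate}[\upshape(i)]
\item For each state $q$, the sequence $N_q(k)-c_q\theta^k$ has a finite limit $\ell_q$.
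\item When each edge $(q,a)$ is given the weight $\sum_{a'<a}\ell_{qa'}$, every cycle of $\A$ has weight $0$.
\end{enumerate}
In particular, the conditions of Theorem~\ref{thm:main} are decidable.
\end{proposition}
\begin{proof}
Suppose that there is a dilation. Then $\theta$ is a Pisot number; let $\sum_j\varphi_jX^j$ be its minimal polynomial. Subtracting \eqref{eq:approx} for two consecutive words gives $N_q(k)=c_q\theta^k+\mathcal O(1)$. So $\sum_j\varphi_jN_q(k+j)$ is a bounded linear recurrence sequence of integers. It is ultimately periodic, hence ultimately constant by (N1). This gives (i).

Now assume (i). Then $e=0$, and the convergence is geometric because the sequences are linear recurrent. For $w=w_{n-1}\cdots w_0$, let $q_i$ be the state reached just before $w_i$ is read. Then
\[
\rk(w)-\rho(w)=\sum_i\sum_{a<w_i}\bigl(N_{q_ia}(i)-c_{q_ia}\theta^i\bigr),
\]
which is the weight of the path labeled $w$, up to a bounded error. These weights are bounded exactly when (ii) holds. A normal form can be computed, and both conditions can be checked by exact computations with algebraic numbers.
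\end{proof}

Together with a short argument for polynomial growth, the theorem covers all abstract systems. The part of this argument on substitutions is due to Rigo \cite{Rigo}.

\begin{corollary}
The automatic sequences of an abstract numeration system are closed under all uniform substitutions if and only if they are closed under all $t$-deletions, if and only if the system is slender or has a dilation.
\end{corollary}
\begin{proof}
Slender systems have both closure properties, and a system with a dilation is exponential. It remains to show that both properties fail for $t=2$ in a polynomial system of degree $e\ge2$. Take $X=\{N(j)\mid j\ge0\}$ as in Remark~\ref{rem:poly}. The two properties would make $2X$ and $\{\lceil n/2\rceil\mid n\in X\}$ recognizable, respectively. The numbers of elements less than $N(k)$ in these sets are asymptotic to $2^{-1/e}k$ and $2^{1/e}k$. For a recognizable set, this count is the number of words of length $k$ in a regular language. When polynomially bounded, it agrees with a polynomial with rational coefficients along some arithmetic progression. But $2^{1/e}$ is irrational.
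\end{proof}

Let us now specialize to positional systems. A sequence \emph{ultimately satisfies} a polynomial if it satisfies the corresponding linear recurrence from some index on.

\begin{theorem}\label{thm:positional}
Let $U$ be a positional system of exponential growth with a regular language. The conditions of Theorem~\ref{thm:main} hold if and only if there are $p\ge1$ and a Pisot number $\lambda$ such that, for each $r\in\{0,\dots,p-1\}$,
\begin{enumerate}[\upshape(i)]
\item $(U_{pn+r})_{n\ge0}$ ultimately satisfies the minimal polynomial of $\lambda$, or
\item $(U_{pn+r+1}-U_{pn+r})_{n\ge0}$ is bounded.
\end{enumerate}
If $U_{n+1}/U_n\to\beta>1$, they hold if and only if $\beta$ is a Pisot number and $U$ ultimately satisfies its minimal polynomial.
\end{theorem}
\begin{proof}
Both the stated condition and the dilation property persist when $(p,\lambda)$ is replaced by $(hp,\lambda^h)$. So we may assume that $p$ is a multiple of $D!$ and of the orders of the roots of unity among the eigenvalues of $M$.

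Write $w\in K$, padded if necessary, as $uv$ with $|v|=D$. By pumping, for each fixed $j$ there is $v'$ with $uv'\in K$ and $|v'|=D+pj$. Comparing $w0^{pj}$ with $uv'$ gives
\[
\rk(w0^{pj})=\val_U(w0^{pj})+\mathcal O(1)\qquad(w\in K).
\]
By monotonicity, it suffices to test the dilation property on $K$. Thus $(p,\lambda)$ is a dilation if and only if $\sum_iw_i\epsilon_i$ is bounded for $w\in K$, where $\epsilon_i=U_{i+p}-\lambda U_i$.

Assume the stated condition. On the residue classes satisfying (i), $\epsilon_i$ tends to $0$ geometrically. There is such a class because $U$ grows exponentially. On any other class, $U_i$ is within a bounded distance of the next term in a class satisfying (i), so $\epsilon_i$ is bounded. If a greedy word has a nonzero digit at position $i$, then the digits to its right have value less than $U_{i+1}-U_i$. So a greedy word has boundedly many nonzero digits in classes satisfying (ii). The sums $\sum_iw_i\epsilon_i$ are therefore bounded.

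Conversely, let $(p,\lambda)$ be a dilation, and let $\Phi=\sum_j\varphi_jX^j$ be the minimal polynomial of the Pisot number $\lambda$. Put $V_i=\sum_j\varphi_jU_{i+pj}$. For $w\in K$,
\[
\sum_iw_iV_i=\Phi(\lambda)\rk(w)+\mathcal O(1)=\mathcal O(1).
\]
In particular, $V$ is a bounded integer sequence satisfying $\Pi$. It is thus ultimately periodic, with period $p$ by the choice of $p$. Let $\kappa$ be its ultimate value on a class where (ii) fails. In this class, choose large indices $i_1<i_2<\cdots$ with $U_{i_s+1}-U_{i_s}>U_{i_1}+\dots+U_{i_{s-1}}$. The word with digits $1$ at $i_1,\dots,i_s$ and $0$ elsewhere is greedy, so $s\kappa$ is bounded. Hence $\kappa=0$, which is (i).

Finally, suppose that $U_{n+1}/U_n\to\beta>1$, so that (ii) never holds. If (i) holds for all $r$, then $U_{pn+r}=\alpha_r\lambda^n+o(1)$. The ratio condition gives $\lambda=\beta^p$ and $U_n=\alpha_0\beta^n+o(1)$. The least monic polynomial ultimately satisfied by $U$ then has $\beta$ as a simple root, and its other roots are nonzero and lie in the open unit disk. It has integer coefficients, so it is irreducible. The converse is the case $p=1$.
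\end{proof}

\begin{Example}
Alternative (ii) is needed. Let $U=(1,2,3,8,9,26,27,\dots)$, where $U_{2n}=3^n$ and $U_{2n+1}=3^{n+1}-1$. The greedy representation is the ternary one written at the even positions, except that a final run of $2$s is replaced by a single $1$ at an odd position. So the language is regular. The theorem applies with $(p,\lambda)=(2,3)$, although (i) fails for $r=1$.
\end{Example}

For Bertrand systems, the regularity hypothesis can again be dropped.

\begin{corollary}\label{cor:bertrand}
Let $U$ be a nontrivial Bertrand system with base $\beta$, and let $t\ge2$. The $U$-automatic sequences are closed under $t$-uniform substitutions if and only if they are closed under $t$-deletion, if and only if $\beta$ is a Pisot number and $U$ ultimately satisfies its minimal polynomial.
\end{corollary}
\begin{proof}
If $\dd$ is ultimately periodic, which is the case for Pisot bases \cite{Sch}, then Theorem~\ref{thm:positional} applies. Suppose that $\dd$ is not ultimately periodic and that one of the closure properties holds for $t$. It then holds for a power $m>d_1$ of $t$. By \eqref{eq:bertrand},
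\[
(1-z)\Bigl(1-\sum_{i\ge1}d_iz^i\Bigr)\sum_{n\ge0}U_nz^n=1 .
\]
If $(U_n\bmod m)$ were ultimately periodic, then $(d_i\bmod m)$ would satisfy a linear recurrence over $\Z/m\Z$, and $\dd$ would be ultimately periodic. So it suffices to prove that $(U_n\bmod m)$ is ultimately periodic. Under the first closure property, $(n\bmod m)$ is automatic, being a uniform image of a constant sequence. We conclude by feeding the words $10^n$ to its DFAO.

Assume the second property. For large $n$ and $0\le r<m$, write $r$ at position $U_n+r$, and leave all other positions blank. This sequence is automatic. Its $m$-deletion is therefore computed by a DFAO. This DFAO returns $-U_n\bmod m$ on $w_n=\rep(\lceil U_n/m\rceil)$ for large $n$, and a blank on the other representations.

A limit point $\omega$ of $(w_n)$ in the prefix topology belongs to the $\beta$-shift, and $\sum_i\omega_i\beta^{-i}$ lies in $[1/\beta,1]\cap\beta^{\Z}/m$. There are finitely many such $\omega$. By Parry's theorem \cite{Par}, all but one of them end with $\dd$. Write a limit point as $\omega=uv\omega'$, where $u$ is long enough to distinguish the limit points, $v$ is nonempty, and $u$ and $uv$ lead to the same state of the DFAO.

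The languages accepted from the states $s_j$ are nested. Hence one of the two substitutions $uv\mapsto uvv$ and $uv\mapsto u$ keeps in $K$ all the words of $K$ beginning with $uv$. It preserves the output, so it sends each $w_n$ beginning with $uv$, for large $n$, to some $w_{n'}$ with $U_{n'}\equiv U_n\pmod m$. Thus $uvv\omega'$ or $u\omega'$ is a limit point. It must equal $\omega$, whence $\omega=uvvv\cdots$.

No limit point can therefore end with $\dd$, and $(w_n)$ converges. It follows that $n-|w_n|$ is ultimately constant. So either $n'=n+|v|$ for all large $n$, or $n'=n-|v|$ for all large $n$. In both cases, $(U_n\bmod m)$ is ultimately periodic.
\end{proof}

\begin{Example}
The system studied in \cite{MPR}, where $d_\beta(1)=3203$, loses both closure properties for every $t\ge2$. So does the system of every Salem number, for instance the Parry systems of the quartic Salem numbers \cite{Boy}. The method of \cite{MPR} relies on elements of $\Q(\beta)$ with aperiodic expansions, and Schmidt conjectured that there are none for Salem bases \cite{Sch}. Non-canonical systems also lose both properties, because \eqref{eq:bertrand} with finitely many nonzero $d_i$ is incompatible with $U_n=c\beta^n+o(1)$.
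\end{Example}

\begin{Example}
A Pisot base is not enough. Let $\beta$ be the real root of $X^3-X-1$. Then $d_\beta(1)=10001$, and the Parry system is
\[
U=(1,2,3,4,5,6,8,11,15,20,26,\dots),
\]
with polynomial $X^5-X^4-1=(X^3-X-1)(X^2-X+1)$. The sequence $U_{n+3}-U_{n+1}-U_n$ repeats the values $1,0,-1,-1,0,1$. By Corollary~\ref{cor:bertrand}, both closure properties fail for every $t\ge2$. The closure statements for Pisot systems recalled in \cite{MPR} must therefore be read with the hypothesis on the recurrence that is made in \cite{BH}.
\end{Example}

\end{document}
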